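\documentclass[a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\tU}{\widetilde{U}}
\newcommand{\ord}{\operatorname{ord}}

\title{The Kupka Scheme and the Division Property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Massri, Molinuevo and Quallbrunn showed that the Kupka ideal and the unfoldings ideal of a codimension one foliation have the same radical under a genericity condition, and asked whether that condition is dense. We prove that it holds, with no hypothesis on the singularities, for every transversely projective foliation and for every pullback of a foliation on a surface. Their question therefore has a positive answer if the Cerveau--Lins Neto conjecture is true.

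We also show that the condition fails for an analytic germ in dimension three, so that no argument valid for all analytic germs can prove it.
\end{abstract}

\section{Introduction}

A \emph{codimension one foliation} $\FF$ on a complex projective manifold $X$ is locally given by a 1-form $\omega$ with $\omega\wedge d\omega=0$ whose zeros have codimension at least two. On $\PP^n$, the foliations given by sections of $\Omega^1_{\PP^n}(e)$ form a variety $\FF^1(\PP^n,e)$. The best understood zeros of $\omega$ are those where $d\omega\neq0$, introduced by Kupka in \cite{kupka}.

Massri, Molinuevo and Quallbrunn \cite{mmq} gave two scheme theoretic versions of the set of Kupka points. If $J$ is the ideal generated by the coefficients of $\omega$, they are defined by
\[
I=\{h:\ h\,d\omega\in\omega\wedge\Omega^1\}\qquad\text{and}\qquad K=\{h:\ h\,d\omega\in J\cdot\Omega^2\}.
\]
One has $J\subseteq I\subseteq K$. The ideal $K$ defines the \emph{Kupka scheme}. The ideal $I$ parameterizes first order unfoldings, and its zeros are the \emph{persistent singularities}, those that no such unfolding removes; see \cite{mmq2,pv}.

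\medskip

The comparison of the two schemes rests on a \emph{division property}: at every point,
\begin{equation}\label{div}
d\omega\in J\cdot\Omega^2\quad\Longrightarrow\quad d\omega=\eta\wedge\omega\ \text{ for some holomorphic }\eta .
\end{equation}
It is equivalent to $\sqrt I=\sqrt K$. The foliations of $\PP^n$ that satisfy it form the set $\UU$ of \cite{mmq}. It is shown there that $\omega\in\UU$ if the singular scheme is reduced, if $d\omega$ vanishes only in codimension three, or if there is a suitably placed integrating factor \cite[Theorem 2.7 and Remark 4.11]{mmq}. The case of a reduced singular scheme on other manifolds is treated in \cite{mmq2}. Having found no form outside $\UU$, the authors ask whether $\UU$ is dense in $\FF^1(\PP^n,e)$ \cite[Question 4.26]{mmq}.

\medskip

Our main result allows arbitrary singularities. See Theorem \ref{main}.

\begin{theorem}\label{A}
Suppose that $\FF$ is transversely projective, or that it is the pullback of a foliation on a projective surface by a dominant rational map. Then $\sqrt I=\sqrt K$.
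\end{theorem}

A conjecture of Cerveau and Lins Neto asserts that every codimension one foliation on a projective manifold is of one of these two kinds; see \cite{cllpt} and \cite[Conjecture 1.2]{barbosa}. By Theorem \ref{A} it implies $\UU=\FF^1(\PP^n,e)$, which is stronger than density. We do not prove that conjecture, so our answer to the question of \cite{mmq} is not unconditional: it leaves out exactly the counterexamples to the conjecture, if there are any.

\medskip

Although \eqref{div} is a local statement, it does not follow from the integrability condition. See Theorem \ref{example}.

\begin{theorem}\label{B}
There is a germ of integrable holomorphic 1-form in dimension three, singular along a smooth curve, for which $K$ is the unit ideal and $I$ is not.
\end{theorem}

This germ is defined by a closed meromorphic form on a cyclic covering. Algebraic foliations of that type are covered by Theorem \ref{A}, and what separates the two situations is the Hodge decomposition of the projective covering.

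\medskip

In Section \ref{s2} we restrict a hypothetical failure of \eqref{div} to a general surface. In Section \ref{s3} we resolve the resulting plane singularity and express the obstruction to division as a cocycle along the exceptional curve. This cocycle must pair to zero with every 1-form along the leaves of the ambient foliation. In Section \ref{s4} we produce forms that violate this, by Serre duality for pullbacks and by Hodge theory for closed forms. The structure theorem of Loray, Pereira and Touzet \cite{lpt}, which builds on \cite{cs}, leaves one more case, settled by its monodromy. The filtration by fractional orders of vanishing that we use is modelled on the one in Varchenko's work \cite{varchenko}. Section \ref{s5} contains the consequences for $\PP^n$.

\section{Codimension one foliations}\label{s2}

The ideals $J$, $I$ and $K$ do not change when $\omega$ is multiplied by a unit, so they define coherent sheaves of ideals on $X$. By flatness they can be computed algebraically or analytically. We write $V(I)$ and $V(K)$ for their zero sets. On a surface $I=K$ by definition, so we assume $n=\dim X\geq3$.

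\begin{definition}
The foliation $\FF$ is \emph{transversely projective} if there is a flat connection
\begin{equation}\label{conn}
d+\begin{pmatrix}\omega_1&\omega_2\\ \omega_0&-\omega_1\end{pmatrix}
\end{equation}
whose entries are rational 1-forms, with $\omega_0$ defining $\FF$. The non-constant quotients of the second components of two horizontal sections are first integrals of $\FF$, called \emph{developing maps}.
\end{definition}

\begin{lemma}\label{pure}
Every irreducible component of $V(I)$ has codimension two.
\end{lemma}
\begin{proof}
The codimension is at least two because $J\subseteq I$. Suppose that $V(I)$ has codimension at least three in a ball $B$. On $B\setminus V(I)$ there are local solutions $\eta_a$ of $d\omega=\eta_a\wedge\omega$, and $\eta_a-\eta_b=g_{ab}\,\omega$ with $g_{ab}$ holomorphic. Since $H^1(B\setminus V(I),\OO)=0$ by \cite{scheja}, they can be corrected to a single solution. It extends to $B$ by Hartogs' theorem, so $B\cap V(I)$ is empty.
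\end{proof}

\subsection{Division on a general surface}

In local coordinates $(x,y,z_1,\ldots,z_{n-2})$ write
\[
\omega=A\,dx+B\,dy+\sum C_i\,dz_i,\qquad \delta=\partial_xB-\partial_yA,\qquad W=B\,\partial_x-A\,\partial_y .
\]

\begin{lemma}\label{divlemma}
If $A,B$ are coprime and $\delta\in(A,B)$, then $1\in I$.
\end{lemma}
\begin{proof}
Choose $\eta$ so that $\Theta=d\omega-\eta\wedge\omega$ has no term in $dx\wedge dy$. Write $\Theta=\sum dz_i\wedge\Theta_i+\sum_{i<j}\Theta_{ij}\,dz_i\wedge dz_j$, where the $\Theta_i$ are combinations of $dx$ and $dy$. From $\Theta\wedge\omega=0$ we get $\Theta_i\wedge(A\,dx+B\,dy)=0$, so $\Theta_i=g_i(A\,dx+B\,dy)$. Then $\Theta-\sum g_i\,dz_i\wedge\omega$ only has terms in $dz_i\wedge dz_j$. Its product with $\omega$ is zero, so it vanishes.
\end{proof}

Embed $X$ by the square of a very ample line bundle. Given a subvariety $\Sigma$, a \emph{slice} is a pair $(p,U)$, where $p\in\Sigma$ and $U$ is the germ at $p$ of a smooth two-dimensional linear section of $X$. We put $U^*=U\setminus\{p\}$ and use coordinates centered at $p$ with $U=\{z=0\}$.

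We will use the following remark twice. If $\Sigma$ has codimension two, then the graph of a rational map from $X$ has fiber of dimension at most one over a general point of $\Sigma$. Indeed, the part of the graph over $\Sigma$ has dimension at most $n-1$.

\begin{proposition}\label{slice}
Let $\Sigma$ be a component of $V(I)$ not contained in $V(K)$. On a general slice the following hold.
\begin{enumerate}
\item[(a)] The only common zero of $A$ and $B$ is $p$, and $|\delta|\leq c\,(|A|+|B|)$ for a constant $c$.
\item[(b)] $\delta\notin(A,B)\,\OO_U$.
\item[(c)] If $\sigma$ is a holomorphic linear form on the bundle $T\FF|_{U^*}$, then $\sigma(W)$ extends holomorphically to $U$ and $\sigma(W)\,\delta\in(A,B)\,\OO_U$.
\end{enumerate}
\end{proposition}
\begin{proof}
Near a general $p\in\Sigma$ the singular set of $\FF$ is $\Sigma$, and $\delta\in J$ because $1\in K$. By the remark above, the limits at $p$ of tangent hyperplanes of $\FF$ form a set of dimension at most one. Containing a given plane is a condition of codimension two on hyperplanes, so a general plane lies in none of these limits. This means that $|C_i|\leq c\,(|A|+|B|)$ near $p$, which gives (a).

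For such a slice, transverse to $\Sigma$, take the $z_i$ to be quotients of linear forms. The ring $\OO_{X,p}/(A,B)$ is Cohen--Macaulay and finite over $\CC\{z\}$, hence free. The class of $\delta$ in it is not zero by Lemma \ref{divlemma}, so (b) holds on slices $z=\text{const}$ arbitrarily close to $U$. Condition (b) compares the lengths of $\OO_U/(A,B)$ and $\OO_U/(A,B,\delta)$, so it is constructible. It holds on a dense set of slices, hence on a general one.

The fields $W_i'=C_i\partial_x-A\partial_{z_i}$ and $W_i''=C_i\partial_y-B\partial_{z_i}$ are tangent to $\FF$, and $C_iW=BW_i'-AW_i''$. The values of $\sigma$ on $W$, $W_i'$ and $W_i''$ extend to $U$ by Hartogs' theorem. Thus $\sigma(W)\,C_i\in(A,B)$ for every $i$, and (c) follows from $\delta\in J$.
\end{proof}

A form $\sigma$ as in (c) will be called \emph{admissible}. Properties (a), (b) and (c) are preserved when $\omega$ is multiplied by a unit. Since $p$ is general, we may also assume that $U^*$ avoids any previously given algebraic subset of codimension two.

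\section{The obstruction to division}\label{s3}

In this section $U$ is a slice satisfying (a), (b) and (c), and $\omega$ denotes $A\,dx+B\,dy$. Let $\pi:\tU\to U$ be any non-trivial composition of blow-ups after which the foliation has reduced singularities \cite{seidenberg}. Let $E$ be the reduced exceptional curve. We work with germs along $E$ and omit $\pi^*$ from the notation. Recall that $H^1(\tU,\OO)=0$ and that a line bundle on $\tU$ is determined by its degrees on the components of $E$.

The first lemma says that $\omega$ is a generalized curve in the sense of \cite{cls}, with the same indices as an exact form.

\begin{lemma}\label{log}
The form $\omega$ has finitely many separatrices. Let $f$ be a reduced equation of their union, let $F=\sum m_jD_j$ be its divisor on $\tU$, and let $D=\sum D_j$. Then $D$ has normal crossings and $\theta=\omega/f$ is a nowhere vanishing section of $\Omega^1(\log D)$. After multiplying $\omega$ by a constant,
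\begin{equation}\label{lead}
\theta\equiv df/f\quad\bmod\ \Omega^1(\log D)(-E).
\end{equation}
\end{lemma}
\begin{proof}
By (a), the form $\eta_0=\delta\,(\bar B\,dx-\bar A\,dy)/(|A|^2+|B|^2)$ is bounded, and $d\omega=\eta_0\wedge\omega$. Near a point of $E$ write $\omega=s^at^b\,i_v(ds\wedge dt)$, where the field $v$ has isolated zeros. Here $\{s=0\}\subseteq E$ and $a\geq1$, while $b\geq1$ if $\{t=0\}\subseteq E$ and $b=0$ otherwise. Then
\[
a\,\frac{v(s)}{s}+b\,\frac{v(t)}{t}+\operatorname{div}v=\eta_0(v)=O(|v|).
\]
The left side has no poles, so $E$ is invariant. At a zero of $v$ the eigenvalues satisfy $(a+1)\lambda_1+(b+1)\lambda_2=0$. They are not both zero, so the point is a non-degenerate saddle, with exactly two separatrices, which are smooth and transverse.

Let $F'$ be the sum of $D$ and the divisor of zeros of $\omega$. We have shown that $\omega$ is a nowhere vanishing section of $\Omega^1(\log D)(-F')$, whose residues at each node of $D$ are proportional to the coefficients of $F'$. The residue along a component of $E$ trivializes $\OO(-F')$ on that component. So $F'-F$ is exceptional and numerically trivial, that is, $F'=F$.

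The residue of $\theta$ along each component of $E$ is constant. As $E$ is connected, we can scale $\omega$ so that the residue along every $D_j$ equals $m_j$ at the points of $E$. Then $\theta-df/f$ restricts on each component of $E$ to a holomorphic 1-form, which is zero.
\end{proof}

By a \emph{system of quotients} we mean a family of holomorphic 1-forms $\eta_a$, defined on open sets covering $E$, with $d\omega=\eta_a\wedge\omega$. For a compact reduced curve $C$ in a smooth surface, we write $\kappa_C=\Omega^2(C)/\Omega^2$ for its dualizing sheaf.

\begin{proposition}\label{obstruction}
Let $(\eta_a)$ be a system of quotients.
\begin{enumerate}
\item[(i)] The differences $\eta_a-\eta_b$ are not all holomorphic multiples of $\omega$.
\item[(ii)] Let $\sigma$ be admissible, and suppose that the 2-forms $\sigma\wedge(\eta_a-\eta_b)$ have at most simple poles along $E$. Then their class in $H^1(E,\kappa_E)$ is zero. The same holds on any smooth surface that is proper and generically finite over $\tU$, with $E$ replaced by its reduced preimage.
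\end{enumerate}
\end{proposition}
\begin{proof}
If (i) failed, then $H^1(\tU,\OO)=0$ would give a single quotient on $\tU$, hence on $U$, contradicting (b).

Let $g=\sigma(W)$, so that $\sigma\wedge\omega=g\,dx\wedge dy$. By (c), $g\,d\omega=\eta'\wedge\omega$ with $\eta'$ holomorphic on $U$. Thus $g\eta_a-\eta'=g_a\omega$, where $g_a$ is meromorphic with poles in $E$, and
\[
\sigma\wedge(\eta_a-\eta_b)=(g_a-g_b)\,dx\wedge dy .
\]
So the class vanishes in $H^1(\Omega^2(kE)/\Omega^2)$ for large $k$. The map from $H^1(E,\kappa_E)$ to this space is injective, being Serre dual to the surjection $H^0(\OO_{kE})\to H^0(\OO_E)$. The argument is the same after pullback.
\end{proof}

\begin{lemma}\label{extend}
If a line bundle $M$ on $\tU$ has non-negative degree on every component of $E$, then $H^0(\tU,M)\to H^0(E,M)$ is surjective.
\end{lemma}
\begin{proof}
As $E$ is a tree of rational curves, a general section of $M|_E$ has only simple zeros, at smooth points of $E$. Discs transverse to $E$ through these zeros form a divisor with the same degrees as $M$, hence the divisor of a section of $M$. Its restriction to $E$ is proportional to the given section.
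\end{proof}

\begin{lemma}\label{affine}
Suppose that $\Omega=f^{-\mu}\theta$ is closed for some $\mu\in\QQ$. Then $0<\mu<1$. Near the points of $E$ there are holomorphic functions $k_a$, equal to $-1/\mu$ on $E$, with the following properties, where $H_a=f^{-\mu}k_a$.
\begin{enumerate}
\item[(i)] In suitable coordinates, $\Omega-dH_a$ is a logarithmic form with constant coefficients.
\item[(ii)] There is a system of quotients with
\begin{equation}\label{cocycle}
\eta_a-\eta_b=\frac{1+\mu}{\mu\,k_ak_b}\,f^{\mu}\,(H_b-H_a)\,\theta .
\end{equation}
\item[(iii)] There is no holomorphic function $k$ on $\tU$ such that all the $f^{-\mu}(k-k_a)$ are locally bounded.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $d\omega=(1+\mu)\frac{df}{f}\wedge\omega$. If $\mu=0$ the residues of $\theta$ are constant, so $df/f-\theta$ is a holomorphic quotient on all of $\tU$. This contradicts Proposition \ref{obstruction}(i).

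Let $\mu\neq0$, and take coordinates with $f=s^mt^{m'}$, where $m'=0$ at smooth points of $D$. Expand
\[
\Omega=\sum_{i,j\geq0}s^{i-\mu m}\,t^{j-\mu m'}\Big(a_{ij}\frac{ds}{s}+b_{ij}\frac{dt}{t}\Big).
\]
Each term is closed. Unless both exponents vanish, it is a constant multiple of the differential of its monomial. The non-zero exponents are bounded away from zero, so these primitives have a convergent sum $H_a=f^{-\mu}k_a$. Call $\lambda_a$ the remaining term, which is zero if $\mu<0$. Then
\[
\theta=dk_a-\mu k_a\,\frac{df}{f}+f^\mu\lambda_a ,
\]
so the residue of $\theta$ along $D_j$ is $-\mu m_jk_a$. Hence $k_a=-1/\mu$ on $E$, and the forms
\begin{equation}\label{eta}
\eta_a=(1+\mu)\Big(\frac{df}{f}+\frac{\theta}{\mu k_a}\Big)
\end{equation}
have no poles. They are a system of quotients satisfying \eqref{cocycle}.

The differential of $H_a-H_b$ is logarithmic, so $H_a-H_b$ is locally bounded. If $\mu<0$ it is locally constant and vanishes on $E$, so it is zero. Therefore, if $\mu<0$ or $\mu\geq1$, the forms \eqref{cocycle} are holomorphic multiples of $\omega=f\theta$, which is impossible. Finally, a function $k$ as in (iii) would agree with $k_a$ on $D$. Putting it in \eqref{eta} would give a single holomorphic quotient.
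\end{proof}

\section{The Kupka scheme and the persistent singularities}\label{s4}

\subsection{Pullback foliations}

\begin{proposition}\label{pullback}
If $\FF=\phi^*\HH$ for a dominant rational map $\phi:X\dashrightarrow Y$ to a projective surface, then $V(I)=V(K)$.
\end{proposition}
\begin{proof}
Blowing up $Y$, we may assume that $Y$ is smooth, that $\HH$ has reduced singularities, and that $\phi$ maps no divisor of $X$ to a point. The last condition can be achieved because there are finitely many such divisors and each induces a divisorial valuation of $\CC(Y)$.

Suppose that $V(I)\neq V(K)$ and take a general slice as in Proposition \ref{slice}. The fibers of $\phi$ whose closure contains $p$ have codimension two and form a family of dimension at most one. The embedded $X$ contains no line, so containing a given subvariety of positive dimension imposes at least two conditions on hyperplanes through $p$. Cutting by one hyperplane at a time, we see that $U$ meets all these fibers in finite sets. Thus $\phi$ is defined on $U^*$ and contracts no curve of $U$ through $p$. Choose $\pi$ so that $\psi=\phi\circ\pi$ is holomorphic. It is generically finite, and the curves that it contracts lie in $E$. Put $\Gamma=\psi(E)$.

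\medskip
\emph{Step 1: the foliation $\HH$ near $\Gamma$.}
Let $q\in\Gamma$ and let $\Phi$ be a connected component of $\psi^{-1}(q)$. It is a point or a curve in $E$, so $\psi$ maps a neighborhood of $\Phi$ properly onto a neighborhood of $q$. A curve that is not contracted is invariant if and only if its image is. Hence every invariant branch at $q$ is the image of a branch of $D$ meeting $\Phi$, and its whole preimage lies in $D$.

If $q$ is singular for $\HH$, it has two convergent separatrices. This needs proof only for a saddle-node. In that case let $\{s=0\}$ be the strong separatrix and let $\omega_Y$ be a local generator. The residue of $\omega_Y/s$ has an isolated zero at $q$. Write $\psi^*(\omega_Y/s)=u\,\theta$. The holomorphic function $u$ vanishes on $\Phi$, but not on any branch mapping onto $\{s=0\}$. By negative definiteness its divisor is not supported in $\Phi$, so it contains a curve meeting $\Phi$ that is not contracted. Either this curve lies in $D$, or $\psi^*\omega_Y$ vanishes along it. In both cases its image is a second separatrix.

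So $\HH$ is given near $q$ by $\vartheta=ds/s$ if $q$ is regular, and by $\vartheta=a\,ds/s+b\,dt/t$ with $(a(q),b(q))\neq0$ if $q$ is singular. Write $\psi^*\vartheta=u\,\theta$, with a new holomorphic function $u$, necessarily constant on $\Phi$. Comparing residues gives
\begin{equation}\label{res}
u(\Phi)\,m_j=a(q)\ord_{D_j}(\psi^*s)+b(q)\ord_{D_j}(\psi^*t)
\end{equation}
for every $D_j$ meeting $\Phi$, with $(a,b)=(1,0)$ in the regular case. Applying this to branches over each separatrix, we find that $u$ is a unit, and that $a(q)/b(q)\in\QQ_{>0}$ in the singular case.

The set $\Gamma$ is a point or a nodal curve with rational components. Since $E$ is simply connected, we may lift $\psi$ to the universal covering of a regular neighborhood of $\Gamma$. We keep the name $\Gamma$ for the new image of $E$, and let $S$ be a small neighborhood of it. The invariant branches through points of $\Gamma$ form a finite tree $\Delta=\sum\Delta_i$, made of the smooth rational components of $\Gamma$ and of some discs, and $\psi^{-1}(\Delta)=D$.

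As $\Delta$ is a tree, there is a divisor $G=\sum c_i\Delta_i$ with positive rational coefficients that are proportional to $(a(q),b(q))$ at every node $q$. By \eqref{res} and the connectedness of $D$, we can scale it so that
\[
\psi^*G=F .
\]
The separatrices of $\omega$ have coefficient one in $F$. Consequently,
\begin{equation}\label{big}
c_i>1\quad\Longrightarrow\quad\psi^{-1}(\Delta_i)\subseteq E\ \text{ and }\ \Delta_i\subseteq\Gamma .
\end{equation}
Let $L\subset\Omega^1_S(\log\Delta)$ be the line subbundle generated by the forms $\vartheta$, and let $M$ be the quotient. Then $M\otimes L=\Omega^2_S(\Delta)$, and $M$ is the cotangent bundle of $\HH$ at regular points. Since $\psi^*L$ and $\OO(F)$ are trivial, $L$ and $G$ have degree zero on every component of $\Gamma$.

\medskip
\emph{Step 2: the leading term of the obstruction.}
Consider local connections $\nabla\vartheta=\zeta\otimes\vartheta$ on $L$ such that $d\vartheta=\zeta\wedge\vartheta$ and $\zeta+\sum c_i\,ds_i/s_i$ is holomorphic, where $s_i$ is an equation of $\Delta_i$. They exist near every point of $\Gamma$. At a regular point take $\zeta=-c_i\,ds/s$. At a node, normalize $\vartheta=c_1\,ds/s+(c_2+b_1)\,dt/t$ with $b_1(q)=0$. We then need a holomorphic form $\zeta_0$ with
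\[
\zeta_0\wedge\vartheta=(s\,\partial_sb_1+c_1b_1)\,\frac{ds\wedge dt}{st},
\]
and it exists because the coefficient on the right vanishes at $q$.

A family $(\nabla_a)$ of such connections gives the system of quotients
\[
\eta_a=\psi^*\zeta_a+d\log(f/u),
\]
which is holomorphic because $\psi^*G=F$. We have $\eta_a-\eta_b=\psi^*\tau_{ab}$, where $\tau_{ab}=\nabla_a-\nabla_b$ is a section of $L(-\Delta)$.

Put $L_\mu=L(-\lceil\mu G\rceil)$, which equals $L(-\Delta)$ for small $\mu>0$. Let $\mu$ be the largest number in $(0,1]$ for which the covering and the connections can be chosen with all $\tau_{ab}$ in $L_\mu$, and make such a choice. The pullback of a section of $L_1$ is a holomorphic multiple of $f\theta=\omega$. So $\mu<1$ by Proposition \ref{obstruction}(i).

Let $C$ be the union of the $\Delta_i$ with $\mu c_i\in\ZZ$. By \eqref{big}, $C\subseteq\Gamma$ and $\psi^{-1}(C)\subseteq E$. For small $\varepsilon>0$ we have $L_\mu/L_{\mu+\varepsilon}=L_\mu|_C$. The class $\tau\in H^1(C,L_\mu|_C)$ of the cocycle is therefore non-zero, since otherwise $\mu$ could be increased. As $C+\lceil\mu G\rceil=\Delta+\lfloor\mu G\rfloor$, Serre duality gives a section
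\[
\gamma\in H^0\big(C,M(\lfloor\mu G\rfloor)\big)\quad\text{with}\quad\gamma\wedge\tau\neq0\ \text{ in }H^1(C,\kappa_C).
\]
We choose it supported on a single connected component $C_0$ of $C$.

\medskip
\emph{Step 3: an admissible form.}
Let $T$ be a disc transverse to $C$ at a general point of a component on which $\gamma$ is not zero. For $\nu\leq\mu$ let $Z_\nu=\sum_{\Delta_i\subseteq\Gamma}\lfloor\nu c_i\rfloor\Delta_i$, and let $\Gamma_\nu$ be the union of the components of $\Gamma$ with $\nu c_i\in\ZZ$. Thus $Z_\mu=\lfloor\mu G\rfloor$ and $\Gamma_\mu=C$. The successive quotients of the sheaves $M(Z_\nu+T)$ are the line bundles $\kappa_{\Gamma_\nu}\otimes P_\nu$ on $\Gamma_\nu$, where $P_\nu$ has the same degrees as
\[
(\Delta-\Gamma_\nu+Z_\nu-\nu G)+T .
\]
The divisor in parentheses has coefficient zero on $\Gamma_\nu$ and positive coefficient on every other component of $\Delta$. For the discs this uses $\nu<1$ and \eqref{big}. So $P_\nu$ has non-negative degree on each component of $\Gamma_\nu$. It has positive total degree on each connected component, because such a component meets the rest of $\Delta$ or meets $T$. Hence $H^1(\kappa_{\Gamma_\nu}\otimes P_\nu)=0$ for all $\nu\leq\mu$, and $\gamma$ lifts to a section $\hat\gamma$ of $M(Z_\mu+T)$ on the formal completion of $S$ along $\Gamma$.

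Since $\Gamma$ is connected, $\hat\gamma$ has finite order along each of its components. Let $Z\leq Z_\mu$ be the smallest divisor supported on $\Gamma$ such that $\hat\gamma$ is a section of $M(Z+T)$, and let $\bar\gamma$ be the restriction of this section to $\Gamma$. It vanishes identically on no component. Near $T$ it coincides with $\gamma$, so it has no pole there. Thus $\bar\gamma$ is a section of $M(Z)|_\Gamma$, and this bundle has non-negative degrees.

By Lemma \ref{extend}, $\psi^*\bar\gamma$ extends to a section $\sigma$ of $\psi^*M(Z)$ on $\tU$. By \eqref{big}, the positive part of $Z$ has its preimage in $E$, so $\sigma$ is a holomorphic section of $\psi^*M$ on $U^*$. The set $\phi(U^*)$ avoids the singular points of $\HH$, and $d\phi$ maps $T\FF$ to $T\HH$. So $\sigma$ defines an admissible form.

\medskip
\emph{Step 4: the contradiction.}
The wedge product maps $M(Z)\otimes L_\mu$ to $\Omega^2_S(C)$, and sections of $\Omega^2_S(C)$ pull back to sections of $\Omega^2(E)$. Therefore $\sigma\wedge(\eta_a-\eta_b)$ has simple poles along $E$. Its class in $H^1(E,\kappa_E)$ depends only on $\sigma|_E$, so it is the pullback of $\gamma\wedge\tau$.

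The line $H^1(C_0,\kappa_{C_0})$ is spanned by the class of a simple pole $ds\wedge dt/st$ at a general point of a component $\{s=0\}$ of $C_0$. Its pullback is the sum of the corresponding classes at the preimages of that point, each multiplied by the order of $\psi^*s$ along $E$ there. This is a positive multiple of the generator of $H^1(E,\kappa_E)$. So the pullback of $\gamma\wedge\tau$ is not zero, contradicting Proposition \ref{obstruction}(ii).
\end{proof}

\subsection{Transversely projective foliations}

We use the following result \cite[Theorems D and E]{lpt}.

\begin{theorem}[Loray--Pereira--Touzet]\label{lpt}
A transversely projective foliation $\FF$ on a projective manifold $X$ satisfies at least one of the following.
\begin{enumerate}
\item There is a generically finite Galois morphism $\widehat X\to X$ such that the pullback of $\FF$ is defined by a closed rational 1-form.
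\item $\FF$ is the pullback of a Riccati foliation on a ruled surface by a dominant rational map.
\item $\FF$ has a connection \eqref{conn} with regular singularities, whose monodromy is quasi-unipotent at infinity and factors projectively through a tautological representation of a polydisk Shimura modular orbifold.
\end{enumerate}
\end{theorem}

\begin{proposition}\label{closed}
In case 1 of Theorem \ref{lpt}, $V(I)=V(K)$.
\end{proposition}
\begin{proof}
A foliation with a rational first integral is a pullback from $\PP^1\times\PP^1$, so by Proposition \ref{pullback} we may assume that there is none. Then the closed form $\Omega$ is unique up to a constant, and the Galois group acts on it by a character $\chi$. We may assume that $\chi$ is faithful, that $\widehat X$ is smooth and projective with a regular action of the group, and that the poles of $\Omega$ have normal crossings.

Locally on $\widehat X$, the form $\Omega$ is the sum of a logarithmic form and the differential of a meromorphic function. These functions are unique up to holomorphic ones, so their differences define a class $\xi\in H^1(\widehat X,\OO)$, of character $\chi$. By the Hodge decomposition, $\xi$ is the Dolbeault class of $\bar\alpha$ for a holomorphic 1-form $\alpha$ on $\widehat X$, of character $\chi^{-1}$.

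Suppose that $V(I)\neq V(K)$ and take a general slice. Write $\Omega=\omega/h$ with $\omega$ an algebraic generator of $\FF$ at $p$. A power of $h$ is a rational function on $X$. From $d\omega=\frac{dh}{h}\wedge\omega$ we see that its divisor is invariant, hence smooth and transverse to $U$ at the points of $U^*$. On $\tU$ we have
\[
d\theta=d\log(h/f)\wedge\theta .
\]
The left side, as a logarithmic 2-form, vanishes at the nodes of $D$. So the orders of $h/f$ along the $D_j$ are $\mu m_j$ for a single $\mu\in\QQ$. After multiplying $\omega$ by a unit and $\Omega$ by a constant, $h=f^{1+\mu}$ on $U$. Thus Lemma \ref{affine} applies, and $0<\mu<1$.

The form $\alpha/h$ is invariant under the Galois group, so it descends to a meromorphic form near $p$ in $X$. Let $\{s=0\}$ be the divisor of $h$ near a point of $U^*$. In a basis of forms logarithmic along it, the coefficients of $s\,\alpha/h$ are $O(|s|^{-\mu})$. As $\mu<1$, they are holomorphic. A form that is logarithmic along an invariant hypersurface takes holomorphic values on $T\FF$. Hence $\sigma=f\alpha/h=f^{-\mu}\alpha$ is admissible.

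Let $\widehat U$ be an equivariant resolution of the covering of $\tU$ induced by $\widehat X$, such that $\widehat U\to\widehat X$ is holomorphic and the preimage of $D$ has simple normal crossings. Let $\widehat E=\sum\widehat E_i$ be the reduced preimage of $E$. By Lemma \ref{affine}(i), the functions $H_a-H_b$ are holomorphic on $\widehat U$ and represent the pullback of $\xi$. By \eqref{cocycle},
\[
\sigma\wedge(\eta_a-\eta_b)=\frac{1+\mu}{\mu\,k_ak_b}\,(H_b-H_a)\,\alpha\wedge\theta .
\]
By \eqref{lead}, the residue of this form along $\widehat E_i$ is, up to a sign independent of $i$, the holomorphic cocycle $\mu(1+\mu)\ord_{\widehat E_i}(f)\,(H_a-H_b)\,\alpha$. Taking the trace in Proposition \ref{obstruction}(ii) gives
\[
\sum_i\ord_{\widehat E_i}(f)\int_{\widehat E_i}\sqrt{-1}\,\alpha\wedge\bar\alpha=0 .
\]
All the orders are positive, so $\alpha$ restricts to zero on every $\widehat E_i$.

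The local primitives of $\alpha$ that vanish on $\widehat E$ now glue to a function $P$, and $\bar\alpha=\bar\partial\bar P$ near $\widehat E$. So $\xi$ vanishes there, that is, $H_a-H_b=Q_a-Q_b$ with $Q_a$ holomorphic. Averaging, we may take the $Q_a$ of character $\chi$. Then $k=k_a-f^\mu Q_a$ descends to a holomorphic function on $\tU$, contradicting Lemma \ref{affine}(iii).
\end{proof}

In case 3 the projective monodromy group is carried into $\mathrm{PU}(1,1)$ by a field automorphism of $\CC$ and a conjugation. An element of $\mathrm{PU}(1,1)$ that fixes a point off the unit circle also fixes the reflection of that point. So the monodromy group has the following property:
\begin{quote}
$(*)$ an element that shares a fixed point with a non-trivial element of finite order commutes with it.
\end{quote}

\begin{proposition}\label{shimura}
In case 3 of Theorem \ref{lpt}, $V(I)=V(K)$.
\end{proposition}
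\begin{proof}
Suppose not, and take a general slice. Since $\theta$ vanishes nowhere and $H^1(\tU,\OO)=0$, there is a logarithmic form $\zeta$ on $\tU$ with $d\theta=\zeta\wedge\theta$. After a triangular meromorphic change of frame and a twist by a connection of rank one, the restriction of \eqref{conn} has matrix
\[
\mathbf A=\begin{pmatrix}\zeta/2&\beta\\ \theta&-\zeta/2\end{pmatrix}.
\]
At a regular point of the foliation, a further holomorphic change gives $\zeta=0$ and $\theta=ds$ or $ds/s$. Flatness then gives $\beta=r(s)\,\theta$. So the poles of $\beta$ are invariant and lie in $D$. Along $D$, Fuchs' criterion for regularity says that $r$ is holomorphic. Hence $\mathbf A$ is logarithmic.

The residues of $\mathbf A$ are constant on each component of $E$ and commute at the nodes of $D$. They are traceless, with lower left entries $m_j$ at the points of $E$. So at these points they equal $m_jR$ for one constant matrix $R$. As in \eqref{lead}, it follows that $\mathbf A\equiv R\,df/f$ along $E$. By quasi-unipotence the eigenvalues of $R$ are $\pm\mu/2$ with $\mu\in\QQ_{\geq0}$. Let $w^0$ be an eigenvector for $-\mu/2$. Its second component is not zero, because the lower left entry of $R$ is $1$.

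Near each point of $E$, the equation
\[
dw+\Big(\mathbf A+\frac\mu2\,\frac{df}{f}\Big)w=0
\]
has a unique holomorphic solution with value $w^0$ at that point. Indeed, its contraction with $s\partial_s+t\partial_t$ is a Fuchsian equation whose residue is a positive multiple of $R+\mu/2$. This matrix has no negative eigenvalue, so the contracted equation has a unique solution with value $w^0$. By flatness, the covariant derivative of that solution along $s\partial_s$ is another solution, with value zero, so it vanishes. The local solutions are constant along $E$, and by uniqueness they glue to a solution $w=(w_1,w_2)$ on $\tU$, with $w_2$ a unit.

Thus $f^{\mu/2}w$ is horizontal. A developing map $H$ with denominator $f^{\mu/2}w_2$ satisfies $dH=f^{-\mu}\theta/w_2^2$, up to a constant factor. Absorbing the unit in $\omega$, we are in the situation of Lemma \ref{affine}, so $0<\mu<1$.

The monodromy of $H$ on $U\setminus\{f=0\}$ consists of affine maps. The one around a separatrix has multiplier $e^{-2\pi i\mu}\neq1$, so it is non-trivial and of finite order. By $(*)$ all the others commute with it, and after adding a constant to $H$ the monodromy is linear. Then $k=f^\mu H$ is single valued. Locally $H-H_a$ is a primitive of a logarithmic form with constant coefficients, and it has finitely many determinations. So it is constant. Hence $k$ is holomorphic on $\tU$ and contradicts Lemma \ref{affine}(iii).
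\end{proof}

\subsection{Main results}

\begin{theorem}\label{main}
Let $\FF$ be a codimension one foliation on a projective manifold. If $\FF$ is transversely projective, or the pullback of a foliation on a projective surface by a dominant rational map, then \eqref{div} holds at every point. Equivalently, $\sqrt I=\sqrt K$.
\end{theorem}
\begin{proof}
Combine Theorem \ref{lpt} with Propositions \ref{pullback}, \ref{closed} and \ref{shimura}.
\end{proof}

The next result shows that the projectivity of $\widehat X$ is needed in Proposition \ref{closed}. The germ is an equisingular unfolding of a plane foliation whose separatrix is not quasi-homogeneous, of the kind studied by Mattei \cite{mattei}.

\begin{theorem}\label{example}
Let $f=x^5+y^5+x^3y^3$ and $\mm=(x,y)$. There is a holomorphic 1-form $\alpha$ on $(\CC^2,0)$ with
\[
d\big(f^{-8/5}\alpha\big)=0,\qquad\alpha\equiv x^3y^3(x\,dy-y\,dx)\ \bmod\ \mm^8\,\Omega^1 .
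\]
The form
\[
\omega=f\,dz-\tfrac35\,z\,df+\alpha
\]
is integrable, and at the point $(0,0,1)$ it satisfies $1\in K$ and $1\notin I$.
\end{theorem}
\begin{proof}
Blow up the origin of $\CC^2$, with exceptional curve $E$ and chart $y=xt$. The restriction to $E$ of $f^{-8/5}x^3y^3(x\,dy-y\,dx)$ is the multivalued form $t^3(1+t^5)^{-8/5}dt$, which is regular at $t=\infty$. Cover $E$ by small discs, so that each root of $1+t^5$ lies in only one of them. On each disc this form has a primitive $f^{-3/5}p_a^0$, with $p_a^0$ a section of $\OO(-3E)|_E$. On overlaps these primitives differ by constants $c_{ab}$.

The products $c_{ab}f^{3/5}$ do not depend on the determination of the root. They form a cocycle with values in $\OO(-3E)$ on a neighborhood of $E$. The first cohomology of this sheaf on the blow-up vanishes, so $c_{ab}f^{3/5}=p_a-p_b$ with $p_a$ in $\OO(-3E)$. The differences $p_a|_E-p_a^0$ glue to a cubic form in $x,y$, which we subtract from all the $p_a$. Then
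\[
\alpha=f^{8/5}\,d\big(f^{-3/5}p_a\big)=f\,dp_a-\tfrac35\,p_a\,df
\]
is independent of $a$ and descends to $(\CC^2,0)$. In the chart it equals $x^8\big(t^3dt+O(x)\,dt+O(1)\,dx\big)$, which gives the required congruence.

The form $f^{-8/5}\omega=d(zf^{-3/5})+f^{-8/5}\alpha$ is closed, so $\omega$ is integrable. We have
\[
d\omega=\tfrac85\,df\wedge dz+\delta\,dx\wedge dy,\qquad\delta\equiv8x^3y^3\bmod\mm^7 .
\]
The ideal $J_f=(f_x,f_y)$ has ideal of initial forms $(x^4,y^4)$. Hence
\[
\mm^7=\mm^3J_f,\qquad\mm^6\subseteq J_f+(x^3y^3),\qquad x^3y^3\notin J_f .
\]
By Nakayama's lemma, the coefficients $A,B$ of $dx,dy$ in $\omega$ generate $J_f$ at $(0,0,1)$. Since $xf_x+yf_y-5f=x^3y^3$, we get $J=J_f+(f)=J_f+(x^3y^3)$. So $J$ contains all the coefficients of $d\omega$, that is, $1\in K$. On the other hand, $d\omega=\eta\wedge\omega$ would force $\delta\in(A,B)=J_f$, which is false.
\end{proof}

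\begin{question}
Is the germ of Theorem \ref{example} analytically equivalent to a germ of an algebraic foliation? By Theorem \ref{main}, such a foliation would be a counterexample to the Cerveau--Lins Neto conjecture.
\end{question}

\section{Applications}\label{s5}

We return to $\PP^n$, with $n\geq3$. Write $I(\omega)$ and $K(\omega)$ for the graded ideals of \cite{mmq}, defined by the same formulas as $I$ and $K$ on the cone $\CC^{n+1}$.

\begin{corollary}\label{pn}
If $\omega\in\FF^1(\PP^n,e)$ is transversely projective or a rational pullback from a surface, then $\omega\in\UU$ and $\sqrt{I(\omega)}=\sqrt{K(\omega)}$. In particular:
\begin{enumerate}
\item $\UU=\FF^1(\PP^n,e)$ for $e\leq5$;
\item $\UU$ contains every foliation with a Godbillon--Vey sequence of finite length;
\item if the Cerveau--Lins Neto conjecture holds for $\PP^n$, then $\UU=\FF^1(\PP^n,e)$ for every $e$.
\end{enumerate}
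\end{corollary}
\begin{proof}
Away from the vertex of the cone, $\omega$ is a unit times the pullback of a local generator by a submersion. So Theorem \ref{main} gives $\omega\in\UU$, and the equality of radicals is then \cite[Theorem 4.12]{mmq}. Foliations of degree at most three satisfy the hypothesis by \cite{cl2,cl3}. Those with a finite Godbillon--Vey sequence satisfy it by \cite{cllpt}.
\end{proof}

For these foliations the condition $\omega\in\UU$ can therefore be dropped from the computation of the module of unfoldings in \cite[Corollary 4.20]{mmq}.

\medskip

Theorem \ref{main} also transfers the global properties of $V(I)$ to the Kupka scheme. Its connectedness was studied in \cite{cmq} under additional hypotheses, and that of the codimension two part of the singular set in \cite{ccjs}.

\begin{corollary}
Under the hypothesis of Corollary \ref{pn}, the support of the Kupka scheme is a non-empty connected set of pure codimension two.
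\end{corollary}
\begin{proof}
The support is $P=V(I)$, which has pure codimension two by Lemma \ref{pure}. Let $N^*=\OO(-e)\subset\Omega^1$ be the conormal bundle. The local solutions of $d\omega=\eta\wedge\omega$ are connections on $N^*$. Their differences give a class $\beta\in H^1(\PP^n\setminus P,N^*)$ whose image in $H^1(\PP^n\setminus P,\Omega^1)$ is the restriction of the Atiyah class $c\neq0$ of $N^*$. Since $H^1(\PP^n,N^*)=0$, the set $P$ is not empty.

Suppose that $P$ is the disjoint union of non-empty closed sets $P_1$ and $P_2$. As $H^2(\PP^n,N^*)=0$, the Mayer--Vietoris sequence gives $\beta=\beta_1-\beta_2$ with $\beta_i\in H^1(\PP^n\setminus P_i,N^*)$. Let $b_i$ be the image of $\beta_i$ in $H^1(\PP^n\setminus P_i,\Omega^1)$. Then $b_1-c$ and $b_2$ are restrictions of one class $b\in H^1(\PP^n,\Omega^1)$. The map $N^*\to\Omega^1$ vanishes on $P$. So $b$ has degree zero on a curve in $P_1$, and $b+c$ has degree zero on a curve in $P_2$. This gives $b=c=0$, a contradiction.
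\end{proof}

\end{document}
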